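# A short proof that braid groups have infinitely many inequivalent isolated left orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto proved that the braid group $B_3$ has infinitely many isolated left orders, none an automorphic image of another. We give a short algebraic proof: restrict a single order to finite-index subgroups that are isomorphic to the whole group. The resulting positive cones are finitely generated, and the argument works for every $B_n$ with $n\ge 3$. We also give a direct proof of Matsumoto's cocompactness theorem for isolated orders.

## 1. Introduction

A *left order* on a group $G$ is a total order invariant under left multiplication. Left orders correspond to *positive cones*, that is, subsemigroups $P$ with $G=P\sqcup P^{-1}\sqcup\{1\}$, by the rule $g<h\iff g^{-1}h\in P$.

An order is *isolated* if there is a finite set $S\subset P$ such that $P$ is the only positive cone containing $S$. Equivalently, it is an isolated point of the space of left orders. A countable group therefore has at most countably many isolated orders. If $P$ is generated as a semigroup by a finite set $S$, the order is isolated: a cone containing $S$ contains $P$, and hence equals $P$.

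Two left orders on $G$ are *equivalent* if one is the image of the other under an automorphism of $G$.

**Theorem** (Matsumoto [M1, Theorem 3]). *The braid group $B_3$ has countably infinitely many pairwise inequivalent isolated left orders.*

### Previous work

Dubrovina and Dubrovin [DD] constructed a finitely generated positive cone on each $B_n$. Mann and Rivas [MR] found infinitely many conjugacy classes of isolated orders on $F_2\times\mathbb Z$, and Matsumoto adapted their method.

His proof identifies left orders on $B_3$ with circular orders on $PSL(2,\mathbb Z)$. It then deforms the modular group to a Fuchsian group of the second kind, analyses the limit set, and lifts the action to finite covers of the circle. Isolation follows from ping-pong and the Mann–Rivas continuity theorem for dynamical realizations. The orders are distinguished by computing their linear parts from rotation numbers.

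Matsumoto [M2] later described all isolated circular orders on $PSL(2,\mathbb Z)$ by Markov systems. Jibiki and Maruyama [JM] extended his theorem to certain central extensions of free products of cyclic groups, again using Fuchsian groups and ping-pong.

### What is new

**Theorem A.** *Let $n\ge3$. For each positive integer $k\equiv\pm1\pmod{n!}$ there is a left order $\lambda_k$ on $B_n$ whose positive cone is finitely generated, and which is therefore isolated. The orders $\lambda_k$ are pairwise inequivalent.*

The case $n=3$ gives Matsumoto's theorem, with the additional conclusion of finite generation. I have found neither this strengthening nor the case $n\geq4$ in the literature.

The proof, in Section 2, consists of three short lemmas about the subgroup $H_k$ of braids whose exponent sum is divisible by $k$:

1. The Dubrovina–Dubrovin cone restricts to a finitely generated cone of $H_k$.
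2. $H_k$ is isomorphic to $B_n$.
3. The ordered group $H_k$ determines $k$.

It uses no circular orders, hyperbolic geometry, ping-pong or perturbation of actions. For $n=3$ we also construct the Dubrovina–Dubrovin order from scratch, in Section 3. Thus our proof of Matsumoto's theorem quotes only the textbook facts (B1) and (B2) below.

The first two lemmas use known ideas. The first is Reidemeister–Schreier rewriting, which Su [S1, S2, S3] applied with transversals of the same kind to construct finitely generated cones on groups such as $F_{2r}\times\mathbb Z$. For $n=3$, its finite generation statement is a case of [S1, Proposition 5.2]. The second uses the standard endomorphisms showing that $B_n$ is not co-Hopfian [BM]. The new points are that these two ideas together produce isolated orders on $B_n$ itself, and that one linking number tells the orders apart.

Section 4, which is independent of the rest, reproves the two general theorems of [M1] on cocompactness and convex subgroups.

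## 2. Proof of Theorem A

Fix $n\geq 3$ and let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $B_n$. Let $e\colon B_n\to\mathbb Z$ be the exponent sum, so $e(\sigma_i)=1$. Put
$$\sigma=\sigma_{n-1},\qquad z=(\sigma_1\cdots\sigma_{n-1})^n,\qquad N=e(z)=n(n-1).$$
We use two classical facts; see [KT, Section 1.3].

**(B1)** The centre of $B_n$ is the infinite cyclic group $\langle z\rangle$.

**(B2)** The pure braids form a normal subgroup of index $n!$, containing $z$ and $\sigma^2$. The linking number of the first two strands is a homomorphism $\operatorname{lk}$ from this subgroup to $\mathbb Z$, with $\operatorname{lk}(z)=1$ and $\operatorname{lk}(\sigma^2)=0$.

We also need the Dubrovina–Dubrovin order, treated in Section 3.

**(DD)** There is a left order $<$ on $B_n$ whose positive cone $P$ is generated by a finite set $S$, and which has a least positive element $y\in\{\sigma,\sigma^{-1}\}$.

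Throughout this section, $k$ and $m$ are positive integers, each congruent to $\pm1$ modulo $n!$. Let
$$H_k=e^{-1}(k\mathbb Z),$$
ordered by the restriction of $<$.

**Lemma 1.** *The positive cone $P\cap H_k$ of $H_k$ is finitely generated, and its least element is $y^k$.*

*Proof.* By left invariance, $gy$ is the immediate successor of $g$ for every $g$. So $1<y<y^2<\cdots$ is an initial segment of $P\cup\{1\}$. Since $e(y)=\pm1$, the least positive element of $H_k$ is $y^k$. For the same reason, $T=\{1,y,\dots,y^{k-1}\}$ is a transversal for $H_k$, and each $t\in T$ is the least element $\ge1$ of its coset.

Let $h\in P\cap H_k$ and write $h=s_1\cdots s_r$ with $s_i\in S$. For $0\le i\le r$, let $t_i\in T$ represent the coset $s_{i+1}\cdots s_rH_k$. Then $t_0=t_r=1$, so
$$h=(t_0^{-1}s_1t_1)(t_1^{-1}s_2t_2)\cdots(t_{r-1}^{-1}s_rt_r).$$
The element $s_it_i$ is positive and lies in $t_{i-1}H_k$, so $t_{i-1}\le s_it_i$. Hence every factor lies in $H_k$ and is $\ge1$. Deleting the trivial factors, we see that the finite set $T^{-1}ST\cap P\cap H_k$ generates $P\cap H_k$. ∎

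**Lemma 2.** *There is a group isomorphism $\varphi_k\colon B_n\to H_k$. The centre of $H_k$ is $\langle z^k\rangle$.*

*Proof.* Since $N$ divides $n!$, we can write $\varepsilon k=1+\ell N$ with $\varepsilon=\pm1$ and $\ell\in\mathbb Z$. Define
$$\varphi_k(g)=g\,z^{\ell e(g)}.$$
This is a homomorphism because $z$ is central. It satisfies $e(\varphi_k(g))=\varepsilon k\,e(g)$, so it maps into $H_k$. Substitution shows that $h\mapsto h\,z^{-\varepsilon\ell e(h)/k}$ is its inverse. Finally, $\varphi_k(z)=z^{\varepsilon k}$, so (B1) gives the centre. ∎

**Lemma 3.** *If there is an order-preserving group isomorphism $\psi\colon H_k\to H_m$, then $k=m$.*

*Proof.* The map $\psi$ preserves least positive elements and centres. By Lemmas 1 and 2,
$$\psi(\sigma^k)=\sigma^m,\qquad \psi(z^k)=z^{\pm m}.$$
The braid $z\sigma^{-N}$ has exponent sum $0$, so it lies in $H_k$. Its image $v=\psi(z\sigma^{-N})$ satisfies
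$$v^k=\psi\bigl(z^k(\sigma^k)^{-N}\bigr)=z^{\pm m}\sigma^{-mN}.$$
Since $N$ is even, $v^k$ is pure. Since $k$ is coprime to $n!$, the braid $v$ is pure too. Taking linking numbers gives $k\operatorname{lk}(v)=\pm m$. Thus $k$ divides $m$, and by symmetry $m$ divides $k$. ∎

*Proof of Theorem A.* Let $\lambda_k$ be the order on $B_n$ with positive cone $\varphi_k^{-1}(P\cap H_k)$. This cone is finitely generated by Lemmas 1 and 2. If an automorphism $\theta$ of $B_n$ carries $\lambda_k$ to $\lambda_m$, then $\varphi_m\theta\varphi_k^{-1}\colon H_k\to H_m$ is an order-preserving isomorphism. Lemma 3 gives $k=m$. ∎

**Example.** Let $n=3$ and $k=6\ell+1$ with $\ell\geq1$. Take $S=\{\sigma_1\sigma_2,\sigma_2^{-1}\}$ and $y=\sigma_2^{-1}$, as in Section 3. The proof shows that the positive cone of $\lambda_k$ is generated by the $k+1$ braids
$$\sigma_2^{-k}z^{\ell},\qquad \sigma_2^{k-2}\sigma_1\sigma_2z^{-\ell},\qquad \sigma_2^{k-1}\sigma_1z^{-\ell},\qquad \sigma_2^{i}\sigma_1\sigma_2^{-i-1}\quad(0\le i\le k-3).$$

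## 3. The Dubrovina–Dubrovin order

### Proof of (DD) for $n=3$

The result is due to [DD], and Navas [N] gave an elementary proof. The proof below has the same outline as his: an action on the line, and a reduction of words.

Put $x=\sigma_1\sigma_2$ and $y=\sigma_2^{-1}$. Then $\sigma_1=xy$, the element $z=x^3$ is central, and
$$B_3=\langle x,y\mid yx^2y=x\rangle.$$
A *positive word* is a possibly empty word in $x$ and $y$ without inverses. Let $P$ be the semigroup generated by $x$ and $y$, and let $M=P\cup\{1\}$.

*Step 1: $1\notin P$.* With $a=xy^{-1}$, the presentation becomes $\langle a,x\mid a^2=x^3\rangle$. Cut $\mathbb R$ at the integers congruent to $0$ or $1$ modulo $3$, obtaining the intervals
$$\dots,\ [0,1],\ [1,3],\ [3,4],\ [4,6],\ \dots$$
Let $a$ act by the increasing homeomorphism that maps each interval affinely onto the next. Let $x$ act by translation by $1$. Both $a^2$ and $x^3$ act as translation by $3$, so this defines an action of $B_3$ by increasing homeomorphisms.

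The element $y=a^{-1}x$ fixes $0$, while $x(0)>0$. Hence every positive word containing $x$ sends $0$ to a positive number, and so is nontrivial in $B_3$. The other nonempty positive words are powers of $y$, which have nonzero exponent sum.

*Step 2: $B_3=M\cup M^{-1}$.* We have $x^{-1}=x^2z^{-1}$ and $y^{-1}=x^2yx^{-1}$. So every $g\in B_3$ can be written $g=wz^p$, with $w$ a positive word and $p\in\mathbb Z$. Choose such an expression with $w$ as short as possible. Then $w$ contains neither $x^3$ nor $yx^2y$.

If $p\ge0$, then $g\in M$. If $p<0$, then $g^{-1}=z^{-p-1}(zw^{-1})$, so it suffices to show that $zw^{-1}\in M$. This is clear if $w=x^i$ with $0\le i\le2$. Otherwise
$$w=x^i\,y\,u\,x^j,\qquad 0\le i,j\le2,$$
where $u$ is a possibly empty product of blocks $y$ and $xy$. The defining relation gives
$$xy^{-1}x^{-1}=yx,\qquad x(xy)^{-1}x^{-1}=xy^{-1}x^{-2}=y.$$
Hence $xu^{-1}x^{-1}\in M$, and
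$$zw^{-1}=x^{2-j}\,(xu^{-1}x^{-1})\,(xy^{-1}x^{-2})\,x^{2-i}\in M.$$

*Step 3: the least positive element.* By Steps 1 and 2, $P$ is a positive cone. Every nonempty positive word is greater than or equal to its first letter. Also $y<x$, because $y^{-1}x=x^2y\in P$. So $y$ is the least positive element. ∎

This completes the proof of Matsumoto's theorem.

### The case $n\geq4$

Here we quote the theorem of Dubrovina and Dubrovin [DD], which builds on Dehornoy [D]; see also [DNR, Section 2.2.3].

> Let $P$ be the set of braids represented by a nonempty word in the letters $\sigma_j^{\pm1}$ in which the generator $\sigma_i$ of least index occurs only with exponent $(-1)^{i-1}$. Then $P$ is a positive cone. It is generated as a semigroup by the elements $(\sigma_i\cdots\sigma_{n-1})^{(-1)^{i-1}}$ for $1\le i\le n-1$.

Put $y=\sigma_{n-1}^{(-1)^n}\in P$, and let $g\in P$ be represented by such a word. If $i=n-1$, then $g$ is a positive power of $y$. If $i<n-1$, then $y^{-1}g\in P$. So $y$ is the least positive element, and (DD) holds.

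## 4. Cocompactness and convex subgroups

Let $G$ be a nontrivial countable left-ordered group. Its *dynamical realization* is an action on $\mathbb R$ by increasing homeomorphisms, with a base point $x_0$. We need only two properties, both part of its construction: the map $g\mapsto gx_0$ is strictly increasing, and its image is unbounded above and below. The action is *cocompact* if some compact interval meets every orbit. A subgroup is *convex* if it is an interval of $(G,<)$.

The following is [M1, Theorems 1 and 2], with explicit bounds.

**Theorem B.** *Suppose the order is isolated, and let $S$ be a finite subset of its cone that lies in no other positive cone. Then:*

1. *The interval $[x_0,(\max S)x_0]$ meets every orbit of the dynamical realization.*
2. *There are at most $|S|+1$ convex subgroups.*

*Proof.* The set $S$ is nonempty, since the order differs from its reverse. We first prove the following, by the standard device of flipping an order along convex subgroups, also used in [M1] and [DNR].

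$(*)$ *If $C\subsetneq D$ are convex subgroups, then $S$ meets $D\setminus C$.*

The left cosets of $D$ are intervals, subdivided into the left cosets of $C$, which are also intervals. Within each coset of $D$, reverse the order of the $C$-cosets, keeping the order inside each $C$-coset. The comparison of $g$ and $h$ changes exactly when $g^{-1}h\in D\setminus C$. So the result is a different left order, whose cone agrees with the original one outside $D\setminus C$. This cone cannot contain $S$, which proves $(*)$.

(1) Suppose an orbit $O$ misses the interval. Let $J$ be the connected component of $\mathbb R\setminus O$ containing the interval. Since $G$ permutes the components, the stabilizer of $J$ is
$$C=\{g\in G: gx_0\in J\}.$$
This subgroup is convex and contains $S$. It is proper, because $J$ is bounded on at least one side. This contradicts $(*)$ with $D=G$.

(2) Convex subgroups form a chain. Indeed, if $C$ and $D$ are convex and $d\in D\setminus C$ is positive, then every positive element of $C$ lies between $1$ and $d$, so $C\subset D$. By $(*)$, the map $C\mapsto|S\cap C|$ is strictly increasing on this chain. It takes values in $\{0,\dots,|S|\}$, which gives the bound. ∎
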